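\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\mathbf e}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sign}{Sign}

\title{Elliptic genera, torus actions and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori and Masuda proved that the elliptic genus of level $N$ of a torus manifold, or of a complete non-singular multi-fan, is zero when $N$ divides the first Chern class. We extend this to an exact formula for actions of tori of any dimension. If an $(n-1)$-torus acts in dimension $2n\ge6$, the genus is an integral multiple (half-integral for $N=2$) of the $(n-2)$-nd derivative of the Weierstrass function, and every integral multiple occurs. For spin manifolds and for manifolds with $c_1=0$ we determine the span of the elliptic genera for every dimension of the torus.
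\end{abstract}

\maketitle

\section{Introduction}
The complexity of an effective action of a torus $T$ on a closed connected manifold of dimension $2n$ is the number $n-\dim T$. At an isolated fixed point it counts the independent linear relations among the weights. Complete non-singular toric varieties, and more generally torus manifolds, have complexity zero, and their weights are recorded by multi-fans. The sphere $S^6=G_2/SU(3)$ and the quaternionic projective plane have complexity one.

Suppose that the manifold is stably almost complex with $c_1$ divisible by $N$, or that it is spin and $N=2$. Then its equivariant elliptic genus of level $N$ is constant on $T$. This is the rigidity theorem predicted by Witten and established by Taubes, Bott--Taubes and Hirzebruch \cite{Ta,BT,Hi}; see \cite{Kr,Ho} for $c_1=0$. Hirzebruch also showed that the constant is zero unless the sum of the weights at a fixed point is divisible by $N$. Hattori and Masuda \cite[Theorem 5.2, Corollary 5.3]{HM} proved rigidity and vanishing for multi-fans of global type, so that the constant is always zero in complexity zero. Later vanishing theorems cover orbifold elliptic genera of multi-fans \cite{Ha1,Ha2}, toric Calabi--Yau pairs \cite{Wa} and special unitary quasitoric manifolds \cite{BPR}. All of them concern complexity zero. In positive complexity one knows that certain leading Fourier coefficients vanish \cite{AH,De}, that rigidity forces relations among Eisenstein series \cite{BCSS}, and which rational bordism classes are spanned by manifolds with circle actions \cite{AH,Ho}.

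Our aim is to compute the constant in every complexity. Let $\sigma=k/N$ and $\Lambda=\Z+\Z\tau$. If the fixed points $p$ are isolated, with signs $\epsilon_p$ and weights $u_1^p,\dots,u_n^p$, then Theorem \ref{theo:main} reads
\[
\varphi(M)=\sum_p\epsilon_p
\sum_{\substack{\lambda_1,\dots,\lambda_n\in\sigma+\Lambda\\
\lambda_1u_1^p+\dots+\lambda_nu_n^p=0}}
\frac1{\lambda_1\cdots\lambda_n},
\]
with a prescribed order of summation. The theorem allows arbitrary fixed point sets, and it also holds for a class of graphs which includes complete non-singular multi-fans. For a multi-fan there are no relations to sum over, and one recovers the theorem of Hattori and Masuda.

In complexity one the formula can be evaluated completely. For $n\ge3$ and every $N$, Theorem \ref{theo:one} gives
\[ \varphi(M)=(-1)^nd\,\wp^{(n-2)}(\sigma), \]
where $d$ is an integer, or half an integer if $N=2$. If $d\ne0$ there are at least $|d|(n-1)!$ fixed points. Theorem \ref{theo:real} realizes every integer $d\neq0$ with exactly this number of fixed points. Thus for $N\ge3$ the vanishing theorem remains true with one circle fewer as long as the Euler characteristic is less than $(n-1)!$, and this bound is sharp. It also follows that the signature of a spin manifold of complexity one is divisible by half a tangent number.

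For spin manifolds and for manifolds with $c_1=0$ we settle all complexities. By Theorem \ref{theo:span}, the genera occurring in complexity $c$ span precisely the polynomials of weight $n$ and degree at most $c$ in $\wp',\wp'',\wp''',\dots$. The case $c=0$ is the vanishing theorem and the case $c=n-1$ corresponds to the results of \cite{AH,Ho}. We do not determine the analogous spans for $N\ge3$ and $c\ge2$, and we do not treat orbifolds other than those of global type.

The main formula is proved by averaging the fixed point formula over a product of elliptic curves. We use Kronecker's Fourier expansion, as do \cite{BL,HM}. Turning integrals of products into lattice sums is a familiar device in the study of Witten zeta values \cite{Z3} and modular graph functions \cite{DGGV}. The examples are built from Mumford's degeneration of complex tori \cite{Mu}, and Theorem \ref{theo:span} relies on theorems of Rankin, Zagier and Tasaka on products of Eisenstein series.

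Section 2 fixes the objects considered, and Section 3 contains the general formula. Complexity one is treated in Section 4, the examples in Section 5, and higher complexity in Section 6. Consequences for the Euler characteristic, the $T_y$-genus and the signature are drawn in Section 7. The appendix supplies the facts on Eisenstein series used in Section 6.

\section{Torus actions and multi-fans}
Let $T$ be a compact torus of positive dimension. Put $L=\Hom(S^1,T)$ and $L^*=H^2(BT;\Z)$, and let $N\ge2$ be an integer.

A \emph{weight graph} of level $N$ and valence $n$ has a finite set of vertices $p$. Each vertex carries a sign $\epsilon_p$ and pairwise linearly independent weights $u_1^p,\dots,u_n^p$ which generate $L^*$. The pairs $(p,j)$ are partitioned into two-element sets, called edges. We require that each edge can be written, after renumbering the weights at its ends, as $\{(p,1),(p',1)\}$ with
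\begin{equation}\label{eq:edge}
\begin{gathered}
u_1^{p'}=\delta u_1^p,\qquad \epsilon_{p'}=-\delta\epsilon_p,\qquad
u_j^{p'}=u_j^p+k_ju_1^p\quad(j\ge2),\\
\delta=\pm1,\qquad k_j\in\Z,\qquad \delta+k_2+\dots+k_n\equiv1\bmod N.
\end{gathered}
\end{equation}
This is a signed variant of the graphs in \cite{GZ}. For multi-fans we keep the notation of \cite{HM}.

\begin{lemm}\label{lemm:fan}
Let $\Delta$ be a complete non-singular multi-fan of dimension $n$ with $c_1(\Delta)$ divisible by $N$. For each $I\in\Sigma^{(n)}$ take $|w(I)|$ vertices having the sign of $w(I)$ and the weights $u_i^I$, $i\in I$. These are the vertices of a weight graph of level $N$.
\end{lemm}
\begin{proof}
Fix $J\in\Sigma^{(n-1)}$ and let $u_J$ generate the annihilator of $C(J)$ in $L^*$. If $I=J\cup\{i\}$, then $u_i^I=\pm u_J$, and completeness gives $\sum_{I\supset J}w(I)u_i^I=0$. So the corresponding pairs $(p,i)$ can be matched in such a way that the first two equalities of \eqref{eq:edge} hold. For $j\in J$ the difference $u_j^{I'}-u_j^I$ annihilates $C(J)$, which gives the third. Finally $\sum_{i\in I}u_i^I\bmod NL^*$ is independent of $I$ by \cite[Lemma 4.1]{HM}. As $u_J$ is primitive, this gives the congruence.
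\end{proof}

By an \emph{$N$-space} $M$ of dimension $2n$ we mean one of the following.
\begin{itemize}
\item[(U)] A closed connected stably almost complex $2n$-manifold with $c_1$ divisible by $N$, and an effective $T$-action preserving the structure.
\item[(S)] For $N=2$, a closed connected spin $2n$-manifold with an effective smooth $T$-action.
\item[(G)] A connected weight graph of level $N$ and valence $n$.
\end{itemize}
Its \emph{complexity} is $n-\dim T$.

Let $Z$ be a component of $M^T$, of codimension $2r$. Its normal bundle is a sum of complex weight bundles; in case (S) this involves choosing the sign of each weight. We write $u^Z=(u_1^Z,\dots,u_r^Z)$ for the weights and $\xi^Z=(\xi_1^Z,\dots,\xi_r^Z)$ for the corresponding Chern roots. The weights are non-zero, and they generate $L^*$ because the action is effective. We orient $Z$ by means of $M$ and the normal bundle. An isolated fixed point $p$ thereby gets a sign $\epsilon_p=\la1,[p]\ra$. In case (G) the vertices are regarded as isolated fixed points.

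The next lemma is well known, cf.\ \cite{Hi}.

\begin{lemm}\label{lemm:type}
The class of $\sum_ju_j^Z$ in $L^*/NL^*$ is independent of $Z$.
\end{lemm}
\begin{proof}
For graphs this follows from \eqref{eq:edge}. For connected manifolds the sequence $H^2(BT)\to H_T^2(M)\to H^2(M)$ with coefficients in $\Z/N$ is exact, by the Serre spectral sequence. Hence $c_1^T\bmod N$, or $w_2^T$ in case (S), comes from $BT$. Its restriction to a point of $Z$ is $\sum_ju_j^Z$.
\end{proof}

\section{Elliptic genera and lattice sums}
Put $\e(z)=e^{\tpi z}$, $q=\e(\tau)$, $\zeta=\e(\sigma)$ and $\Lambda=\Z+\Z\tau$, where $\Im\tau>0$. Let $\theta$ be the odd Jacobi theta function. Kronecker's function is
\[ F(z,\sigma)=F(z,\sigma;\tau)=\frac{\theta'(0)\,\theta(z+\sigma)}{\theta(z)\,\theta(\sigma)}. \]
As a function of $z$ it has simple poles on $\Lambda$, with residue $1$ at the origin, and it is odd for $\sigma=\frac12$. We use the following classical formulae \cite{We,Z2}, in which $l,m\in\Z$.
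\begin{align}
F(z+l+m\tau,\sigma)&=\zeta^{-m}F(z,\sigma),\label{eq:period}\\
F(z/\tau,\sigma/\tau;-1/\tau)&=\tau\,\e(z\sigma/\tau)F(z,\sigma;\tau),\label{eq:modular}\\
F(z,\sigma)&=\tpi\sum_{m\in\Z}\frac{\e(mz)}{\zeta q^m-1}\qquad(0<\Im z<\Im\tau).\label{eq:fourier}
\end{align}
For $z\in\R\setminus\Z$ and $0<\Im\sigma<\Im\tau$ one has
\begin{equation}\label{eq:expand}
\frac{F(z,\sigma)}{-\tpi}=\frac1{1-\e(z)}+\sum_{j\ge1}\zeta^j
+\sum_{m,j\ge1}\bigl(\e(mz)\zeta^j-\e(-mz)\zeta^{-j}\bigr)q^{mj}.
\end{equation}

For a stably almost complex manifold $X$ with Chern roots $x_i$ put
\[ \kappa_X=\prod_ix_iF(x_i,\sigma),\qquad \varphi(X)=\la\kappa_X,[X]\ra. \]
For $\sigma=\frac12$ only Pontrjagin classes occur, and an orientation of $X$ suffices. This \emph{elliptic genus} is that of \cite{HM} multiplied by the non-zero factor $(\theta'(0)/\theta(\sigma))^n$. The equivariant elliptic genus of an $N$-space is given by the fixed point formula
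\begin{equation}\label{eq:fixed}
\varphi^T(M;z)=\sum_Z\Bigl\la\kappa_Z\prod_jF(\la u_j^Z,z\ra+\xi_j^Z,\sigma),[Z]\Bigr\ra,
\qquad z\in L\otimes\C.
\end{equation}
For graphs this is a definition.

Unless stated otherwise, we take $\sigma=k/N$ with $0<k<N$ and $k$ prime to $N$. Nothing is lost by the last condition, since $N$ may be replaced by a divisor. The rigidity theorem (\cite{Ta,BT} for (S), \cite{Hi,HBJ,Ho} for (U)), applied to generic subcircles, says that $\varphi^T(M;z)=\varphi(M)$ for all $z$. For graphs, rigidity follows from the usual cancellation of residues along edges, cf.\ \cite{GZ}.

\begin{lemm}\label{lemm:rigid}
In case (G) the function $\varphi^T(M;z)$ is constant.
\end{lemm}
\begin{proof}
The weights at a vertex are pairwise independent, so each term of \eqref{eq:fixed} has only simple poles along hyperplanes. The pairs $(p,j)$ producing a pole along a given hyperplane form a union of edges. Take such an edge as in \eqref{eq:edge}, the hyperplane being $\la u_1^p,z\ra=l+m\tau$. By \eqref{eq:period} the residues of the terms of $p$ and $p'$ are $\prod_{j\ge2}F(\la u_j^p,z\ra,\sigma)$ multiplied by
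\[ \epsilon_p\zeta^{-m}\qquad\text{and}\qquad\epsilon_{p'}\delta\,\zeta^{-m(\delta+k_2+\dots+k_n)} \]
respectively. They cancel. Hence $\varphi^T$ is holomorphic off a set of codimension two, and so entire. By \eqref{eq:period} and Lemma \ref{lemm:type} its absolute value is periodic under $L\otimes\Lambda$. Liouville's theorem finishes the proof.
\end{proof}

We denote this constant also by $\varphi(M)$. For non-zero elements $u_1,\dots,u_r$ generating $L^*$ we set
\[ R(u)=\Bigl\{m\in\Z^r\Bigm|\sum_jm_ju_j=0\Bigr\},\quad
R_\sigma(u)=\Bigl\{l\in\Z^r\Bigm|\sum_j(\sigma+l_j)u_j=0\Bigr\}, \]
and
\begin{equation}\label{eq:sum}
\E(u;\xi)=\sum_{m\in R(u)}\e(m_1\xi_1+\dots+m_r\xi_r)
\sum_{l\in R_\sigma(u)}\prod_{j=1}^r\frac1{\sigma+l_j+m_j\tau}.
\end{equation}
The pairs $(m,l)$ correspond to the relations $\sum_j\lambda_ju_j=0$ with all $\lambda_j$ in $\sigma+\Lambda$.

\begin{theo}\label{theo:main}
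The inner sum in \eqref{eq:sum} converges absolutely, and the outer sum converges absolutely and uniformly near $\xi=0$. For every $N$-space $M$,
\[ \varphi(M)=\sum_Z\bigl\la\kappa_Z\,\E(u^Z;\xi^Z),[Z]\bigr\ra. \]
\end{theo}

\begin{note}
The Chern roots are substituted into the Taylor series of $\E$, which is symmetric in the variables belonging to equal weights. If $\sum_ju_j\notin NL^*$, then $R_\sigma(u)$ is empty. So the formula contains Hirzebruch's vanishing theorem.
\end{note}

\begin{coro}[Hattori--Masuda]\label{coro:zero}
An $N$-space of complexity zero has $\varphi(M)=0$. The equivariant elliptic genus of level $N$ of a pair $(\Delta,\mathcal V)$ of global type vanishes if $N$ divides $c_1(\Delta,\mathcal V)$.
\end{coro}
\begin{proof}
In complexity zero the weights form a basis, so $R_\sigma(u^Z)$ is empty. By Lemmas \ref{lemm:fan} and \ref{lemm:rigid} this covers non-singular multi-fans. A pair of global type has a non-singular covering whose first Chern class is again divisible by $N$ \cite[Remarks 4.3, 4.4]{HM}. The genus of the pair is, by its definition, an average of translates of the genus of the covering.
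\end{proof}

Two lemmas are needed for Theorem \ref{theo:main}.

\begin{lemm}\label{lemm:conv}
The series $\sum_{l\in R_\sigma(u)}\prod_j(1+|l_j|)^{-1}$ converges.
\end{lemm}
\begin{proof}
We may assume $r\ge2$, for otherwise $R_\sigma(u)$ is empty. For each $i$ choose, among the $u_j$, a basis of $L^*\otimes\R$ containing $u_i$. Let $C_i$ be the set of the remaining indices. An element $l\in R_\sigma(u)$ is determined by $(l_j)_{j\in C_i}$, and each index lies in at most $r-1$ of the sets $C_i$. With $h_j=(1+|l_j|)^{-1}\le1$, the inequality of the means gives
\[ \prod_jh_j\le\prod_i\prod_{j\in C_i}h_j^{1/(r-1)}\le\frac1r\sum_i\prod_{j\in C_i}h_j^{r/(r-1)}. \]
The $i$-th term on the right is summable over $\Z^{C_i}$.
\end{proof}

For $y\in L_\R=L\otimes\R$ write $y_j=\la u_j,y\ra$, and call $y$ generic if no $y_j$ is an integer. The generic points of the torus $L_\R/NL$ form finitely many chambers. We give all tori the Haar measure of mass one.

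\begin{lemm}\label{lemm:mean}
For generic $y$ and small $\xi$ the integral
\[ A(y,\xi)=\int_{L_\R/L}\prod_jF(\la u_j,x+\tau y\ra+\xi_j,\sigma)\,dx \]
depends on $y$ only through its chamber. The series \eqref{eq:sum} converges as stated in Theorem \ref{theo:main}, and $\int_{L_\R/NL}A(y,\xi)\,dy=\E(u;\xi)$ as germs at $\xi=0$.
\end{lemm}
\begin{proof}
For $s\notin\Z$ consider the periodic function of a real variable
\[ b_s(\eta)=\tpi\,\frac{\e(s(\eta-\lfloor\eta\rfloor))}{\e(s)-1}. \]
Its Fourier series is $\sum_{l\in\Z}\e(-l\eta)/(s+l)$. By \eqref{eq:fourier} and \eqref{eq:period}, for $\eta\notin\Z$ and $z$ close to the real axis,
\[ F(z+\tau\eta,\sigma)=\sum_{m\in\Z}\e(mz)\,\e(-\sigma\eta)\,b_{\sigma+m\tau}(\eta). \]
Here $|b_{\sigma+m\tau}(\eta)|\le C|q|^{|m|\operatorname{dist}(\eta,\Z)}$, with $C$ independent of $m$ and $\eta$. Multiplying these series and integrating over $x$, we get
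\begin{gather*}
A(y,\xi)=\sum_{m\in R(u)}\e(m_1\xi_1+\dots+m_r\xi_r)B_m(y),\\
B_m(y)=\prod_j\e(-\sigma y_j)\,b_{\sigma+m_j\tau}(y_j).
\end{gather*}
For $m\in R(u)$ we have $\sum_jm_jy_j=0$, and therefore
\[ B_m(y)=\prod_j\tpi\,\frac{(\zeta q^{m_j})^{-\lfloor y_j\rfloor}}{\zeta q^{m_j}-1}. \]
Thus $B_m$ is constant on each chamber. Estimating it at one point of each chamber, we find $C',\varepsilon>0$ such that $|B_m(y)|\le C'|q|^{\varepsilon\sum|m_j|}$ for all generic $y$. So the series for $A$ can be integrated termwise, and the result converges absolutely and uniformly near $\xi=0$.

It remains to identify $\int B_m\,dy$ with the inner sum of \eqref{eq:sum}. Replace each $b_{\sigma+m_j\tau}$ by its $K$-th Fej\'er mean. The integral of $\e(-\sum_j(\sigma+l_j)y_j)$ over $L_\R/NL$ is $1$ if $l\in R_\sigma(u)$ and $0$ otherwise. Hence the modified integral is
\[ \sum_{l\in R_\sigma(u)}\prod_j\frac{\max(0,1-|l_j|/K)}{\sigma+l_j+m_j\tau}. \]
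The Fej\'er means are uniformly bounded and converge off $\Z$. We let $K\to\infty$, using dominated convergence for the integral and Lemma \ref{lemm:conv} for the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $z=x+\tau y$ in \eqref{eq:fixed}, with $y$ generic for every $Z$. Integrate first over $x\in L_\R/L$ and then over $y\in L_\R/NL$. By rigidity the left side gives $\varphi(M)$. The right side involves finitely many Taylor coefficients in $\xi$, and Lemma \ref{lemm:mean} evaluates their integrals.
\end{proof}

\section{Complexity one}
For $n\ge3$ we have the Eisenstein series
\[ E_n(\sigma)=\sum_{\lambda\in\sigma+\Lambda}\lambda^{-n}=\frac{(-1)^n}{(n-1)!}\,\wp^{(n-2)}(\sigma). \]
Let $M$ be an $N$-space of dimension $2n$ and complexity one. At an isolated fixed point $p$ the group $R(u^p)$ is infinite cyclic, and its two generators $\pm a$ are primitive vectors in $\Z^n$. For $t\in(\Z/N)^\times$ put
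\[ \rho_t=\sum_{(p,a)}\frac{\epsilon_p}{a_1\cdots a_n}, \]
where $p$ runs over the isolated fixed points and $a$ over the generators of $R(u^p)$ satisfying $ta_j\equiv1\bmod N$ for all $j$. Replacing $a$ by $-a$ shows that $\rho_{-t}=(-1)^n\rho_t$. We define
\[ d(M)=\frac{\rho_1}{(n-1)!}\quad(N\ge3),\qquad d(M)=\frac{\rho_1}{2(n-1)!}\quad(N=2). \]

\begin{theo}\label{theo:one}
Let $M$ be an $N$-space of complexity one and dimension $2n\ge6$. Then
\[ \varphi(M)=d(M)\,(n-1)!\,E_n(\sigma). \]
The number $d(M)$ lies in $\Z$ if $N\ge3$ and in $\frac12\Z$ if $N=2$. If it is not zero, then all fixed points are isolated and there are at least $|d(M)|(n-1)!$ of them.
\end{theo}

\begin{exam}
The three-dimensional complex quadric, with the maximal torus of $SO(5)$, is a $3$-space. Each of its four fixed points has weights of the form $-x,\ y-x,\ -y-x$, so that $a=(-2,1,1)$. Hence $\rho_1=-2$ and $d=-1$. The quaternionic projective plane is a $2$-space with $n=4$. It has three fixed points of equal sign with $a=\pm(1,-1,-1,1)$, so $|d|=\frac12$.
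\end{exam}

\begin{coro}\label{coro:su}
If moreover $M$ is of type (U) with $c_1(M)=0$, then $\varphi(M)=c_n[M]\,E_n(\sigma)$ for all $\sigma\notin\Lambda$, and $(n-1)!$ divides $c_n[M]$.
\end{coro}
\begin{proof}
The manifold is an $N$-space for every $N$. For large $N$ only $a=(1,\dots,1)$ contributes to $\rho_1$, so $\rho_1$ is independent of $N$. Thus $\varphi(M)=\rho_1E_n(\sigma)$ on a dense subset of $(0,1)$, and hence for all $\sigma$. Since $F(z,\sigma)-z^{-1}-\sigma^{-1}$ is holomorphic at $(0,0)$, the coefficient of $\sigma^{-n}$ in $\varphi(M)$ is $c_n[M]$. Therefore $\rho_1=c_n[M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:one}]
A fixed component of positive dimension has at most $n-1$ weights. They form a basis of $L^*$, so such a component contributes nothing in Theorem \ref{theo:main}.

At an isolated fixed point every complex relation has the form $\mu a$ with $\mu\in\C$. Suppose that $\mu a_j\in\sigma+\Lambda$ for all $j$. As $a$ is primitive, $\mu$ lies in $t\sigma+\Lambda$ for some $t\in\Z/N$. For such $\mu$ the condition says that $ta_j\equiv1\bmod N$ for all $j$, and at most one $t$ satisfies it. So $\E(u^p;0)=E_n(t\sigma)/(a_1\cdots a_n)$ if such a $t$ exists, and $\E(u^p;0)=0$ otherwise. Counting both generators $\pm a$, we obtain
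\begin{equation}\label{eq:first}
\varphi^T(M;z)=\varphi(M)=\frac12\sum_{t\in(\Z/N)^\times}\rho_t\,E_n(tk/N).
\end{equation}
This holds for all $\tau$ and all $k$ prime to $N$, with the same coefficients $\rho_t$.

If all $\rho_t$ vanish, we are done. Otherwise $ta_j\equiv1$ at some $p$, and then $\sum_ju_j^p\equiv t\sum_ja_ju_j^p=0$ modulo $NL^*$. By Lemma \ref{lemm:type} the sum of the weights lies in $NL^*$ at every component. This is impossible for a basis. Hence all fixed points are isolated, and we can write $\sum_ju_j^p=N\omega_p$ with $\omega_p\in L^*$.

We now pass to other cusps. Replace $(z,\tau)$ by $(z/\tau,-1/\tau)$ in \eqref{eq:first}. By \eqref{eq:modular} we get
\begin{equation}\label{eq:cusp}
\sum_p\epsilon_p\,\e(k\la\omega_p,z\ra)\prod_jF(\la u_j^p,z\ra,k\tau/N)
=\frac12\sum_t\rho_t\,E_n(tk\tau/N).
\end{equation}
Take $z$ real and generic, divide by $(-\tpi)^n$, and expand in $Q=\e(\tau/N)$. For $s\not\equiv0\bmod N$ the Lipschitz formula gives
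\[ \frac{E_n(s\tau/N)}{(-\tpi)^n}=\frac1{(n-1)!}\sum_{j\ge1}j^{n-1}
\Bigl(\sum_{\substack{m>0\\m\equiv s}}Q^{jm}+(-1)^n\sum_{\substack{m>0\\m\equiv-s}}Q^{jm}\Bigr), \]
the congruences being modulo $N$. So the coefficient of $Q$ on the right of \eqref{eq:cusp} is $\rho_{k^{-1}}/(n-1)!$.

On the left we use \eqref{eq:expand} with $\zeta=Q^k$ and $q=Q^N$. The smallest positive exponent of $Q$ which occurs there is $\min(k,N-k)$. Hence the coefficient of $Q$ is zero if $1<k<N-1$. This shows that $\rho_t=0$ for $t\ne\pm1$, and \eqref{eq:first} becomes the asserted formula.

For $k=1$ take $z=xv$, where $v\in L$ is annihilated by no weight. The coefficient of $Q$ on the left is then a sum of Laurent polynomials in $\e(x)$ with integer coefficients, divided by products of factors $1-\e(x)^m$ with $m\ne0$. Its Laurent expansion at $\e(x)=0$ has integer coefficients. As it equals the constant $\rho_1/(n-1)!$, that constant is an integer.

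Finally, a fixed point contributes to $\rho_1$ at most one term if $N\ge3$ and at most two if $N=2$. Each term has absolute value at most $1$. This gives the bound on the number of fixed points.
\end{proof}

\section{Realization theorem}

\begin{theo}\label{theo:real}
For every $n\ge3$ and every integer $d\ne0$ there is a closed connected stably almost complex manifold $X_{n,d}$ of dimension $2n$ with $c_1=0$ which has an effective action of an $(n-1)$-torus with exactly $|d|(n-1)!$ fixed points and satisfies
\[ \varphi(X_{n,d})=d\,(n-1)!\,E_n(\sigma). \]
\end{theo}

\begin{note}
One may take $X_{3,1}=S^6$. The fixed point formula of the manifold $X_{n,1}$ constructed below is a sum of products $\prod_jF(z_j-z_{j+1},\sigma)$ over the cyclic orders of $n$ variables. Sums of this kind are known from current algebra on a torus, cf.\ \cite{DG}.
\end{note}

Reversing the stable structure changes the sign of $\varphi$, so we assume $d>0$. We start from Mumford's construction \cite{Mu}. Let $L=\Z^{n-1}$ and let $L'\subset L$ have index $d$. The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ divide $L_\R$ into unimodular simplices, $(n-1)!$ in each unit cube. The cones over these simplices, placed in $L_\R\times\{1\}$, form a non-singular infinite fan. Let $Y$ be its toric variety, and let $(t,s)\in(\C^*)^{n-1}\times\C^*$ be the coordinates on the open orbit. A simplex with vertices $v_1,\dots,v_n$ gives a chart $\C^n$ in which
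\[ t=z_1^{v_1}\cdots z_n^{v_n},\qquad s=z_1\cdots z_n. \]
An element $\gamma\in L$ acts on $Y$ by $(t,s)\mapsto(s^\gamma t,s)$. The torus $T=(S^1)^{n-1}$ acts by multiplication on $t$, and the two actions commute.

\begin{lemm}\label{lemm:mumford}
The quotient $X=\{|s|\le\frac12\}/L'$ is a compact connected complex manifold with boundary, carrying a $T$-invariant holomorphic volume form. It has $d(n-1)!$ fixed points, and $T$ acts freely on $\partial X$.
\end{lemm}
\begin{proof}
On $0<|s|<1$ put $\mu=\log|t|/\log|s|\in L_\R$, so that $\mu(\gamma x)=\mu(x)+\gamma$. In a chart, the barycentric coordinates of $\mu$ are $\log|z_j|/\log|s|$. On a compact subset of the chart with $|s|<1$ they are bounded below and have sum $1$, so $\mu$ is bounded. Since $\{s\ne0\}$ is dense, $L'$ acts properly discontinuously on $\{|s|<1\}$. Being torsion free, it acts freely.

A point whose $\mu$ lies in a given simplex belongs to the unit polydisc of that chart. Hence the image of finitely many compact sets contains a dense subset of $X$, and $X$ is compact. That dense subset is connected.

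The form $ds\wedge\bigwedge_i dt_i/t_i$ is invariant under $T$ and $L$, and equals $\pm dz_1\wedge\dots\wedge dz_n$ in each chart. There $T$ acts as the diagonal subgroup of $SU(n)$. So the fixed points are the images of the origins, and the action is free where $s\ne0$. In the quotient this remains true because $\gamma$ translates $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:real}]
The map $(\mu,s)$ makes $\partial X$ a principal $T$-bundle over the $n$-manifold
\[ B=(L_\R/L')\times\{|s|=\tfrac12\}. \]
The tangent bundle along the fibres of a principal $T$-bundle is equivariantly trivial. So invariant stable $SU$-structures on the total space correspond to stable $SU$-structures on the base. We thus get a class $\beta=[f:B\to BT]\in\Omega_n^{SU}(BT)$. We claim that $\beta=0$.

Along $\partial X$ the bundle $TX$ is an extension of $s^*T\C$ by $\ker ds$. The latter is trivialized by the invariant fields $t_i\partial/\partial t_i$, and the volume form is the product of the volume forms of the two pieces. The angular directions of the $t_i$ are tangent to the orbits, and the radial ones project to the coordinate directions of $L_\R/L'$. Therefore $B$, as an $SU$-manifold, is the product of a parallelized torus and the boundary of the disc $|s|\le\frac12$. In particular the Chern classes of $B$ vanish, and $\beta$ lies in the reduced bordism group.

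The equivalence $MSU\wedge\C P^\infty\simeq\Sigma^2MU$ (cf.\ \cite{CF}) gives
\[ \Omega_n^{SU}(BT^j)\cong\Omega_n^{SU}(BT^{j-1})\oplus\Omega_{n-2}^U(BT^{j-1}). \]
The last summand is free abelian. By induction the reduced group is torsion free, so it suffices to show that the rational characteristic numbers of $\beta$ vanish. The only ones left are $\la f^*h,[B]\ra$ with $h\in H^n(BT)$. Over a proper arc of the circle $|s|=\frac12$ the bundle has the section $t=\exp(\mu\log s)$. So $B$ is covered by two open sets on which $f$ is null-homotopic, and $f^*$ kills every product of two classes of positive degree. As $H^*(BT)$ is generated in degree two and $n\ge3$, we get $f^*h=0$. This proves the claim.

Consequently $\partial X$ bounds a compact free $T$-manifold $P$ with an invariant stable $SU$-structure extending the given one. Let $X_{n,d}$ be the component of $X\cup(-P)$ containing $X$. It has $c_1=0$, and its fixed points are those of $X$, all of sign $+1$. Hence $c_n[X_{n,d}]=d(n-1)!$, and Corollary \ref{coro:su} gives the genus.
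\end{proof}

\section{Higher complexity}
Let $\J=\C[\wp,\wp',\wp'']$, a ring of functions of $(\sigma,\tau)$ whose generators have weights $2,3,4$. Let $\I$ be the ideal $(\wp',\wp'')$. We denote by $U_c$ the complex span of the products
\[ E_{a_1}\cdots E_{a_j},\qquad 1\le j\le c,\quad a_i\ge3, \]
so that $U_0=0$. A superscript $n$ indicates the part of weight $n$.

\begin{theo}\label{theo:span}
Let $n\ge3$ and $0\le c<n$.
\begin{enumerate}
\item The elliptic genera of the manifolds of type (U) with $c_1=0$, dimension $2n$ and complexity $c$ span $U_c^n$. For $c\ge3$ this space is $\I^n$.
\item The elliptic genera of the manifolds of type (S) with dimension $2n$ and complexity $c$ span $U_c^n|_{\sigma=1/2}$. For $c\ge2$ this is the space of all modular forms of weight $n$ for $\Gamma_0(2)$ which vanish at the cusp $0$.
\end{enumerate}
\end{theo}

\begin{note}
In (1) complexity two is a real restriction. We have $\dim U_2^n\le[n/2]-1$ for $n\ge4$, whereas $\dim\I^n$ grows quadratically. For instance $\dim\I^{12}=6$.
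\end{note}

We use the series $E_1$, $E_2$ and $G_k$ recalled in the appendix. The main step is the following.

\begin{lemm}\label{lemm:two}
Let $M$ be of type (U) with $c_1(M)=0$ and $n\ge3$. Then $\varphi(M)\in\I^n$. If the complexity is two, then $\varphi(M)\in U_2^n$.
\end{lemm}
\begin{proof}
The first assertion is due to H\"ohn \cite{Ho}; we recall the reason. The expansion
\[ \log\bigl(zF(z,\sigma)\bigr)=E_1z-\sum_{j\ge2}(E_j-G_j)\frac{(-z)^j}j \]
shows that $\varphi(M)\in\J^n$ when $c_1=0$. Let $q\to0$ and then $\zeta\to0$. Then $(\wp,\wp',\wp'')$ tends to $(-\pi^2/3,0,0)$, and $\varphi(M)$ tends to a multiple of the Todd genus. The Todd genus equals $\hat A(M)$, which vanishes for a connected spin manifold with a non-trivial circle action \cite{AH}. So $\varphi(M)\in\I^n$.

Suppose that the complexity is two. Since $\wp'''=12\wp\wp'$, we have $\I^n=U_1^n$ for $n\le5$. So let $n\ge6$. We apply Theorem \ref{theo:main} with $N$ so large that $\sum_ju_j^Z\in NL^*$ implies $\sum_ju_j^Z=0$. Only components with $\sum_ju_j^Z=0$ contribute, and for them $R_\sigma(u^Z)=R(u^Z)$. They have more than $n-2$ weights, so they are points or surfaces.

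At a point, $R(u^Z)$ has a basis consisting of $(1,\dots,1)$ and a vector $b$. No value occurs more than $n-2$ times among the $b_j$, because no weight is zero. The contribution is, up to sign, the sum $S_b$ of Lemma \ref{lemm:partial}. By that lemma and Lemma \ref{lemm:products} it lies in $U_2+\C G_2E_{n-2}$.

For a surface, $R(u^Z)$ is generated by $(1,\dots,1)\in\Z^{n-1}$. Moreover $\kappa_Z=1+E_1c_1(Z)$ and $\sum_j\xi_j^Z=-c_1(Z)$. The contribution is therefore $c_1[Z]$ times
\[ E_1E_{n-1}-\tpi\sum_{m,l}\frac m{(\sigma+l+m\tau)^{n-1}}
=E_1E_{n-1}+\frac{\tpi}{n-2}\,\partial_\tau E_{n-2}. \]
The heat equation for $\theta$ gives $\tpi\,\partial_\tau E_1=E_3-E_1E_2$. Differentiating $n-3$ times in $\sigma$ yields
\[ \tpi\,\partial_\tau E_{n-2}=\binom{n-1}2E_n-\sum_{j=2}^{n-1}(j-1)E_jE_{n-j}. \]
The term $j=n-1$ cancels $E_1E_{n-1}$. Since $E_2=\wp+G_2$, Lemma \ref{lemm:products} shows that this contribution also lies in $U_2+\C G_2E_{n-2}$.

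The coefficients found above do not depend on $\sigma$. By analytic continuation, $\varphi(M)-\alpha G_2E_{n-2}\in U_2^n$ for some constant $\alpha$. Elements of $\J^n$ transform with weight $n$ under $(\sigma,\tau)\mapsto(\sigma/\tau,-1/\tau)$, while $G_2E_{n-2}$ does not. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:span}]
The product $X_{a_1,1}\times\dots\times X_{a_j,1}$ has $c_1=0$ and is therefore spin. It has complexity $j$, and its genus is a non-zero constant times $E_{a_1}\cdots E_{a_j}$. Passing to subtori, we see that the spans in question contain the stated spaces.

In (1) the opposite inclusion follows from Corollary \ref{coro:zero} for $c=0$, from Corollary \ref{coro:su} for $c=1$, and from Lemma \ref{lemm:two} for $c=2$. For $c\ge3$ it follows from Lemma \ref{lemm:two} and Proposition \ref{prop:three}.

In (2) the cases $c=0,1$ are Corollary \ref{coro:zero} and Theorem \ref{theo:one}. For odd $n$ all the spaces are zero. For even $n$, the genus is a modular form for $\Gamma_0(2)$ whose value at the cusp $0$ is a multiple of $\hat A(M)$ \cite{HBJ}, and so is zero by \cite{AH}. For even $a\ge4$ the function $E_a(\frac12)$ is the Eisenstein series for $\Gamma_0(2)$ vanishing at that cusp. Tasaka's theorem \cite[Theorem 3]{Ts}, transformed by $\tau\mapsto-1/(2\tau)$, states that $E_n(\frac12)$ and the products $E_{2l}(\frac12)E_{n-2l}(\frac12)$, $2\le l\le[n/4]$, form a basis of the forms of weight $n$ vanishing at $0$. This settles $c\ge2$.
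\end{proof}

\section{Applications}
In this section $M$ is a manifold of type (U) or (S), of complexity one and dimension $2n\ge6$.

\begin{coro}\label{coro:euler}
The elliptic genus of level $N$ of $M$ vanishes if $N\ge3$ and $\chi(M)<(n-1)!$, or if $N=2$ and $\chi(M)<\frac12(n-1)!$. For all $N\ge3$ and $n\ge3$ the bound is best possible.
\end{coro}
\begin{proof}
If $\varphi(M)\ne0$, the fixed points are isolated by Theorem \ref{theo:one}, and their number is $\chi(M)$. The same theorem bounds this number from below. The manifold $X_{n,1}$ has $\chi=(n-1)!$, and $E_n(k/N)$ is not identically zero for $N\ge3$ by the expansion following \eqref{eq:cusp}.
\end{proof}

\begin{note}
For $N=2$ and $n=4$ the bound is attained by $\mathbb HP^2$. We leave open whether $d(M)$ can be non-integral for larger $n$.
\end{note}

The Eulerian polynomial $A_{n-1}$ is defined by
\[ \sum_{j\ge1}j^{n-1}x^j=\frac{xA_{n-1}(x)}{(1-x)^n}. \]
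The next two corollaries are the counterparts in complexity one of \cite[Corollaries 5.4, 5.5]{HM}.

\begin{coro}\label{coro:Ty}
In case (U), if $-y$ is a primitive $N$-th root of unity, then
\[ T_y[M]=-d(M)\,y\,A_{n-1}(-y). \]
If $c_1(M)=0$, this holds for all $y$ with $d(M)=c_n[M]/(n-1)!$. In particular, if $M$ is almost complex with $c_1=0$, then $(n-1)!$ divides $\chi(M)$.
\end{coro}
\begin{proof}
Put $\zeta=-y$ and let $q\to0$. Then $\varphi(M)$ and $(n-1)!E_n(\sigma)$ tend to $T_y[M]$ and $\zeta A_{n-1}(\zeta)$ respectively, both multiplied by $(\tpi/(\zeta-1))^n$. Now apply Theorem \ref{theo:one} and Corollary \ref{coro:su}.
\end{proof}

For even $n$ the integer $|A_{n-1}(-1)|$ is the tangent number $\tan^{(n-1)}(0)$. It equals $2$, $16$, $272$, $7936$, $353792$ for $n=4,6,8,10,12$.

\begin{coro}
In case (S) with $n$ even, $\Sign(M)$ is divisible by $\frac12\tan^{(n-1)}(0)$, and it determines the elliptic genus of $M$.
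\end{coro}
\begin{proof}
The same limit with $\zeta=-1$ gives $\Sign(M)=-d(M)A_{n-1}(-1)$.
\end{proof}

\begin{exam}
A closed connected spin $16$-manifold with an effective $T^7$-action has signature divisible by $136$. The dimension of the torus cannot be lowered, as $\mathbb HP^2\times\mathbb HP^2$ shows. In dimension $24$ an effective $T^{11}$-action forces the signature to be divisible by $2^8\cdot691$.
\end{exam}

\section{Appendix; products of Eisenstein series}
We sum over $\Lambda$ in Eisenstein's order, first over $l$ and then over $m$ in $l+m\tau$, both symmetrically \cite{We}. This defines $E_j$ for $j=1,2$ as well, and $G_k=\sum_{\mu\ne0}\mu^{-k}$ for $k\ge2$. One has $G_k=0$ for odd $k$, and
\begin{gather*}
E_1=\theta'/\theta,\qquad E_2=\wp+G_2,\qquad\partial_\sigma E_j=-jE_{j+1},\\
E_1(\sigma+l+m\tau)=E_1(\sigma)-\tpi\,m.
\end{gather*}
Let $\M=\C[G_4,G_6]\subset\J$ be the ring of modular forms. For $g\in\M^k$ put
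\[ \Psi(g)=kgE_2+\tpi\,\partial_\tau g. \]
The map $\Psi$ is a derivation. The difference $\Psi(g)-kg\wp$ is $-4\pi^2$ times the Serre derivative of $g$, so it lies in $\M^{k+2}$.

The following computation uses Eisenstein's method of partial fractions.

\begin{lemm}\label{lemm:partial}
Let $n\ge6$, and let $b\in\Z^n$ take no value more than $n-2$ times. Write
\[ \prod_j(x+b_j)^{-1}=\sum_{\beta\in\Z}\sum_{i=1}^{n-2}\alpha_{\beta,i}(x+\beta)^{-i},
\qquad\alpha_i=\sum_\beta\alpha_{\beta,i}, \]
and, with $\mu=l+m\tau$, put
\[ S_b=\sum_{m\in\Z}\ \sum_{(l,\lambda)\in\Z\times\Lambda}\ \prod_j(\sigma+\lambda+b_j\mu)^{-1}. \]
Then the inner sum converges absolutely, and
\[ S_b=E_n+\sum_{i=3}^{n-2}\alpha_iG_{n-i}E_i+\frac{\alpha_2}{n-2}\Psi(G_{n-2}). \]
\end{lemm}
\begin{proof}
Put $x_j=\sigma+\lambda+b_j\mu$. These numbers are bounded away from zero. Let $x_h$ be one of least modulus. At least two indices $j$ have $b_j\ne b_h$, and for them $2|x_j|\ge|x_j-x_h|\ge|\mu|$. So the summand is bounded by $C(1+|l|)^{-2}\sum_h|x_h|^{2-n}$, which is summable over $(l,\lambda)$.

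The terms with $\mu=0$ give $E_n$. For $\mu\ne0$ the sum over $\lambda$ is $\sum_{\beta,i}\alpha_{\beta,i}\mu^{i-n}E_i(\sigma+\beta\mu)$. Expanding the partial fractions at $x=\infty$ gives $\alpha_1=0$ and $\sum_\beta\beta\alpha_{\beta,1}=\alpha_2$. Hence this sum equals
\[ \sum_{i=2}^{n-2}\alpha_i\mu^{i-n}E_i(\sigma)-\tpi\,\alpha_2\,m\mu^{1-n}. \]
We sum over $\mu\ne0$ and use $\partial_\tau G_{n-2}=-(n-2)\sum m\mu^{1-n}$.
\end{proof}

\begin{lemm}\label{lemm:products}
We have $\wp\,U_1\subset U_2$. For $k\ge4$ we have $G_kU_1\subset U_2$ and $\Psi(G_k)\in U_2$.
\end{lemm}
\begin{proof}
The first inclusion follows by differentiating $\wp'''=12\wp\wp'$ repeatedly. For the second we use the addition theorem in the form
\[ \wp(x)\bigl(\wp'(\sigma+x)+\wp'(\sigma)\bigr)+\wp'(x)\bigl(\wp(\sigma+x)-\wp(\sigma)\bigr)
=\partial_\sigma\bigl(\wp(\sigma)\wp(\sigma+x)\bigr), \]
together with $\wp(x)=x^{-2}+\sum_{k\ge4}(k-1)G_kx^{k-2}$. The coefficient of $x^{k-2}$ on the right lies in $U_2$. On the left it is $k(k-1)G_k\wp'$ plus an element of $U_1+\sum_{4\le k'<k}G_{k'}U_1$. By induction on $k$ we get $G_k\wp'\in U_2$. Since $U_2$ is stable under $\partial_\sigma$, it follows that $G_kU_1\subset U_2$.

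For the last assertion take $n=k+2$ and $b=(0,0,0,1,\dots,1)$ in Lemma \ref{lemm:partial}. Then $S_b=E_3E_{n-3}$ and $\alpha_{n-2}=0$, while
\[ \alpha_2=-(n-3)-\binom{n-3}2\ne0. \]
All the terms other than the one containing $\Psi(G_k)$ lie in $U_2$.
\end{proof}

The next lemma is a variant of the classical argument of Rankin and Kohnen--Zagier \cite{KZ}.

\begin{lemm}\label{lemm:bracket}
The cusp forms of weight $n$ for $SL_2(\Z)$ are spanned by the brackets $aG_a\partial_\tau G_b-bG_b\partial_\tau G_a$ with $a,b$ even, $4\le a<b$ and $a+b+2=n$.
\end{lemm}
\begin{proof}
We may assume that $n\ge12$ is even. By \cite[Proposition 6]{Z1}, the Petersson product of a normalized Hecke eigenform $f$ with such a bracket is $L(f,n-2)L(f,b+1)$ times a non-zero constant independent of $f$. Suppose that $\sum_fc_ff$ is orthogonal to all the brackets, and put $h=\sum_fc_fL(f,n-2)f$. Then $L(h,s)=0$ for odd $s$ with $n/2<s\le n-5$. By the functional equation this holds for all odd $s$ with $5\le s\le n-5$.

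With $w=n-2$, the even period polynomial of $h$ is therefore of the form
\[ P(x)=\alpha(x^w-1)+\beta(x^{w-2}-x^2). \]
It satisfies $P(x)+x^wP(1-1/x)+(x-1)^wP(1/(1-x))=0$, and the coefficient of $x$ in this relation is $(w-4)\beta$. Thus $\beta=0$. By the Eichler--Shimura theorem \cite[\S1.1]{KZ}, a cusp form whose even period polynomial is a multiple of $x^w-1$ is zero. So $h=0$. The Euler product shows that $L(f,n-2)\ne0$, and hence all $c_f$ vanish.
\end{proof}

\begin{prop}\label{prop:three}
$U_c=\I$ for all $c\ge3$.
\end{prop}
\begin{proof}
The ideal $\I$ contains $\wp'$ and is stable under $\partial_\sigma$, so $U_c\subset\I$. It remains to prove $\I^n\subset U_3$ for $n\ge3$.

By Rankin's theorem, $\M$ is spanned by $1$, the $G_a$ and the products $G_aG_b$ with $a,b\ge4$; see \cite{KZ}, or \cite{BI} for an elementary proof. Lemma \ref{lemm:products} gives $G_aU_2\subset U_3$. Hence $U_3$ contains $\M U_1$, all $\Psi(G_b)$ and all $G_a\Psi(G_b)$. As $\Psi$ is a derivation, $U_3$ contains $\Psi(\M)$. It also contains
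\[ aG_a\Psi(G_b)-bG_b\Psi(G_a)=\tpi\,(aG_a\partial_\tau G_b-bG_b\partial_\tau G_a), \]
and hence all cusp forms, by Lemma \ref{lemm:bracket}.

An element of $\J$ is an elliptic function of $\sigma$ whose Laurent coefficients at $0$ lie in $\M$. Removing its principal part shows that $\J=\M U_1+\M\wp+\M$. Since $\M^{n-2}\wp\subset\Psi(\M^{n-2})+\M^n$, we conclude that $\J^n=U_3^n+\C G_n$. For odd $n$ we have $G_n=0$. For even $n$ we have $G_n\notin\I$, because elements of $\I$ tend to zero when $q\to0$ and then $\zeta\to0$. In both cases $\I^n=U_3^n$.
\end{proof}

\end{document}
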